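\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\hT}{\hat\Theta}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}

\begin{document}

\begin{center}
{\LARGE\bf Instanton Partition Functions as Generating\\[4pt]
Functions for Commuting Quantum Hamiltonians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quotation}
The Poisson commutativity of ratios of Seiberg-Witten theta-functions is shown
to be a limit of an exact operator identity. We replace the theta-function by a
noncommutative Fourier series of Nekrasov functions of the $U(N)$ theory with
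adjoint matter in four, five or six dimensions, and prove that the ratios of its
coefficients commute. The result holds for every $N$, for independent
$\Omega$-background parameters and to all orders in the instanton expansion.
The sum of the two parameters is the Planck constant, and the remaining one
labels a family of quantum integrable systems. The Koroteev-Shakirov
hamiltonians are one member of this family, and the double-elliptic
theta-function hamiltonians arise in its classical autonomous limit.
\end{quotation}

\section{Introduction}

Duality of integrable systems exchanges the co-ordinates of particles with the
action variables \cite{Rui88,FGNR}. Braden, Marshakov, Mironov and Morozov
\cite{BMMM} proposed to construct dual hamiltonians by decomposing the Riemann
theta-function of a Seiberg-Witten curve over its base torus and taking ratios of
the coefficients. Their Poisson commutativity was tested in the first instanton
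orders in \cite{MM}. Marshakov \cite{Mar} derived it for the Toda,
Calogero-Moser and Ruijsenaars curves, by showing that the ratios depend only on
the co-ordinates of the original particles. This argument is classical and needs
the original system to be known, so it left out the double-elliptic case. The
curves for that case were found in \cite{BH}, and the theta-function identities
required for three particles were proved in \cite{ABMMZ}.

On the quantum side, Koroteev and Shakirov \cite{KS} introduced explicit
difference operators with elliptic dependence on both co-ordinates and momenta.
Koroteev has recently proved their commutativity as formal series
\cite[Theorem 1.24]{Kor}; for classical degenerations see \cite{Zot}. These
operators do not involve the Seiberg-Witten period matrix, and their relation to
the hamiltonians of \cite{BMMM} is raised as a question in \cite{MM23,Zot}.

The theta-function has a natural deformation. It is the leading term of the dual
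partition function of Nekrasov and Okounkov \cite{NO}, which in four dimensions
is an isomonodromic tau-function \cite{GIL}. For four-dimensional adjoint matter
its zeroes on the base torus are still the co-ordinates of particles \cite{BDGT},
so the reasoning of \cite{Mar} extends to that case. Bershtein, Gavrylenko and
Marshakov \cite{BGM} suggested that in a general $\Omega$-background such Fourier
series become {\em quantum} tau-functions, with the sum of the two parameters as
the Planck constant, and that their algebra is encoded in bilinear relations on
the resolution of $\C^2/\Z_2$. This idea has been developed for the quantum
Painlev\'e equations in \cite{BST}.

Here we apply it to the generating function of \cite{BMMM,Mar}. We construct
explicit difference operators out of the six-dimensional $U(N)$ Nekrasov
function with parameters $(\alpha,\hbar-\alpha)$, and prove that their ratios
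commute for arbitrary $\alpha$, $\hbar$ and adjoint mass $m$. The earlier
statements correspond to special values of the parameters:
\begin{center}
\begin{tabular}{l|l}
parameters & commuting quantities\\ \hline
$\alpha$, $\hbar$ arbitrary & the operators of this note\\
$\alpha=m$ & Koroteev-Shakirov hamiltonians \cite{KS,Kor}\\
$\hbar=0$ & ratios of dual partition functions in four, five and six dimensions\\
$\hbar=0$, $\alpha\to0$ & ratios of theta-functions \cite{BMMM,Mar}, including
the double-elliptic ones
\end{tabular}
\end{center}
The proof needs neither a Lax operator nor a spectral curve. We identify the
product of two generating functions with a sum of elliptic genera of instanton
moduli spaces on the resolution of $\C^2/\Z_2$, and deduce commutativity from
the invariance of the elliptic genus under crepant birational maps.

\section{Dual Hamiltonians and Instanton Sums}

Let $\ba=(a_1,\dots,a_N)$, $N\ge2$, be the actions of a Seiberg-Witten system and
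${\bf z}$ the conjugate angles. For the dual system they serve as co-ordinates
and momenta. We write $a_{ij}=a_i-a_j$, $n_{ij}=n_i-n_j$, $|\bn|=\sum_in_i$ and
$\bn^2=\sum_in_i^2$. If the period matrix obeys $\sum_jT_{ij}=\tau$, the
coefficients in the decomposition of \cite{BMMM,Mar} are, up to factors which
depend only on $\tau$ and $\sum_iz_i$,
\begin{equation}\label{theta}
\Theta_k=\sum_{\bn\in\Z^N,\ |\bn|=k}
e^{2\pi i\,\bn\cdot{\bf z}+i\pi\,\bn\cdot T(\ba)\bn}.
\end{equation}
The property to be generalized is
\begin{equation}\label{old}
\left\{\Theta_k/\Theta_0,\ \Theta_l/\Theta_0\right\}=0 .
\end{equation}
We treat $\q=e^{2\pi i\tau}$ as a formal variable.

Let $\theta$ be the odd Jacobi theta-function of a second torus, of modulus
$\sigma$, and put
\begin{equation}\label{f}
f(w)=\frac{\theta(w-m)}{\theta(w)},\qquad
f\Big[\sum_wc_we^w\Big]=\prod_wf(w)^{c_w},\qquad
D(x,y)=(1-e^{-x})(1-e^{-y}).
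\end{equation}
The argument of $f[\ ]$ is a finite integer combination of formal exponentials
of nonzero linear forms $w$. A star will denote the operation $e^w\to e^{-w}$.
For an $N$-tuple $\bY$ of Young diagrams, with boxes labelled by $\mu,\nu\ge0$,
set
\begin{equation}\label{TY}
\begin{gathered}
W=\sum_ie^{a_i},\qquad
E=W-D(\e,\e')\sum_i\sum_{(\mu,\nu)\in Y_i}e^{a_i-\mu\e-\nu\e'},\\
{\sf T}_\bY(\ba|\e,\e')=\frac{W^*W-E^*E}{D(\e,\e')} .
\end{gathered}
\end{equation}
This is the character of the tangent space to the moduli space of framed sheaves
on $\C^2$ at the fixed point $\bY$. It consists of $2N|\bY|$ exponentials, where
$|\bY|$ is the number of boxes \cite{NY}. Each weight either has the form
$a_{ij}+\mu\e+\nu\e'$ with $i\ne j$ and $\mu,\nu\in\Z$, or belongs to a pair
\begin{equation}\label{hook}
(\mu+1)\e-\nu\e',\qquad -\mu\e+(\nu+1)\e' .
\end{equation}
There is one such pair for each box, $\mu,\nu\ge0$ being its leg and arm lengths.
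The instanton partition function of the six-dimensional theory with adjoint
matter is \cite{Nek,HIV}
\begin{equation}\label{Z}
Z(\ba|\e,\e')=\sum_\bY\q^{|\bY|}f\big[{\sf T}_\bY(\ba|\e,\e')\big]=1+O(\q).
\end{equation}
It depends only on the differences $a_{ij}$. Transposition of the diagrams shows
that it is symmetric in $\e,\e'$.

We also need the characters which describe the exceptional curve in the blowup
formula of Nakajima and Yoshioka \cite{NY},
\begin{equation}\label{L}
L_n(\alpha,\hbar)=\frac1{D(\alpha,\hbar)}
-\frac{e^{n\alpha}}{D(\alpha,\hbar-\alpha)}
-\frac{e^{n\hbar}}{D(\alpha-\hbar,\hbar)},\qquad n\in\Z .
\end{equation}
Since $L_0=0$ and
$L_n-L_{n+1}=(e^{n\alpha}-e^{n\hbar})/(e^{-\alpha}-e^{-\hbar})$, they are finite
sums. For $n\ge0$,
\begin{equation}\label{Lsum}
L_n=\sum_{\substack{\mu,\nu\ge1\\ \mu+\nu\le n}}e^{\mu\alpha+\nu\hbar},\qquad
L_{-n}=\sum_{\substack{\mu,\nu\ge0\\ \mu+\nu\le n-1}}e^{-\mu\alpha-\nu\hbar}.
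\end{equation}

\section{Quantum Generating Function}

Let $\hat p_i=\hbar\,\partial/\partial a_i$, so that $e^{\bn\cdot\hat\bp}$ is the
shift $\ba\to\ba+\hbar\bn$. For $k\in\Z$ we define
\begin{equation}\label{gen}
\begin{gathered}
\hT_k(\alpha)=\sum_{\bn\in\Z^N,\ |\bn|=k}\q^{\bn^2/2}\,
\ell_\bn(\ba|\alpha,\hbar)\,
Z(\ba+\alpha\bn\,|\,\alpha,\hbar-\alpha)\ e^{\bn\cdot\hat\bp},\\
\ell_\bn(\ba|\alpha,\hbar)=f\Big[\sum_{i\ne j}e^{a_{ij}}L_{n_{ij}}(\alpha,\hbar)\Big].
\end{gathered}
\end{equation}
These are power series in $\q^{1/2}$. Each order is a finite difference operator,
whose coefficients are finite sums of products of Jacobi theta-functions and
their inverses, meromorphic in $\ba,\alpha,\hbar,m$. The operator
$\hT_0=1+O(\q)$ is invertible.

The shift $\bn\to\bn+(1,\dots,1)$ gives $\hT_{k+N}=\q^{k+N/2}\hT_ke^{|\hat\bp|}$,
and $e^{|\hat\bp|}$ commutes with all $\hT_k$. Therefore
\begin{equation}
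\sum_{k\in\Z}u^k\hT_k=\sum_{k=0}^{N-1}
\Big(\sum_{j\in\Z}\q^{jk+Nj^2/2}\,u^{k+Nj}e^{j|\hat\bp|}\Big)\hT_k ,
\end{equation}
which is the operator form of the decomposition over theta-functions of modulus
$N\tau$ used in \cite{BMMM,Mar}. Our result is the following.

\medskip\noindent
{\bf Theorem.} {\em For every $N\ge2$ and all $k,l\in\Z$, identically in
$\alpha,\hbar,m,\sigma$,
\begin{equation}\label{exch}
\hT_k(\alpha)\,\hT_l(\alpha-\hbar)=\hT_l(\alpha)\,\hT_k(\alpha-\hbar).
\end{equation}
The hamiltonians $\hat H_k(\alpha)=\hT_0(\alpha)^{-1}\hT_k(\alpha)$ commute,
\begin{equation}\label{comm}
\big[\hat H_k(\alpha),\hat H_l(\alpha)\big]=0,
\end{equation}
and $\hat H_1,\dots,\hat H_N$ are algebraically independent.}
\medskip

The main point is the exchange relation (\ref{exch}). At $l=0$ it gives a second
expression for the hamiltonians,
\begin{equation}\label{right}
\hat H_k(\alpha)=\hT_k(\alpha-\hbar)\,\hT_0(\alpha-\hbar)^{-1}.
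\end{equation}
Hence
\[
\hat H_k(\alpha)\hat H_l(\alpha)=
\hT_0(\alpha)^{-1}\,\hT_k(\alpha)\hT_l(\alpha-\hbar)\,\hT_0(\alpha-\hbar)^{-1},
\]
which is symmetric in $k$ and $l$ by (\ref{exch}). This is (\ref{comm}).

For independence, note that for $1\le k\le N$ the lowest order of (\ref{gen})
comes from $\bn\in\{0,1\}^N$. As $L_0=L_1=0$ and $L_{-1}=1$,
\begin{equation}\label{RS}
\q^{-k/2}\hat H_k=\sum_{\substack{I\subset\{1,\dots,N\}\\ \#I=k}}\
\prod_{i\in I,\,j\notin I}\frac{\theta(a_{ij}+m)}{\theta(a_{ij})}\
\prod_{i\in I}e^{\hat p_i}+O(\q).
\end{equation}
The leading terms are the elliptic Ruijsenaars operators \cite{Rui87}. Distinct
monomials in them have distinct highest shifts in the lexicographic order, so
they satisfy no polynomial relation. A relation between the $\hat H_k$, with
coefficients independent of $\ba$, would give one in its lowest order in $\q$.

We prove (\ref{exch}) in sections 3.1 and 3.2, and then turn to special cases.

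\subsection{Reduction to the $A_1$ space}

Put $\alpha=2\e_1$ and $\hbar=\e_1+\e_2$. The Nekrasov functions in the two
factors of (\ref{exch}) then have the parameters $(2\e_1,\e_2-\e_1)$ and
$(\e_1-\e_2,2\e_2)$. These are the tangent weights at the two fixed points of the
resolution $X=T^*\mathbb{P}^1$ of $\C^2/\Z_2$. The analogue of (\ref{L}) for $X$
is
\begin{equation}\label{K}
K_r=\chi_r-\frac{e^{r\e_1}}{D(2\e_1,\e_2-\e_1)}
-\frac{e^{r\e_2}}{D(\e_1-\e_2,2\e_2)},
\end{equation}
where $\chi_r$ is the character of polynomials on $\C^2$ with the parity of $r$:
\[
\chi_{\rm even}=\frac{1+e^{-\e_1-\e_2}}{D(2\e_1,2\e_2)},\qquad
\chi_{\rm odd}=\frac{e^{-\e_1}+e^{-\e_2}}{D(2\e_1,2\e_2)} .
\]
The $K_r$ are finite sums of exponentials, because $K_0=K_1=0$ and
$K_{r-1}-K_{r+1}=(e^{r\e_1}-e^{r\e_2})/(e^{-\e_1}-e^{-\e_2})$.

Take integers $n,n'$ and let $s=n+n'$, $r=n-n'$. Then
\begin{equation}\label{shifts}
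n\alpha=s\e_1+r\e_1,\qquad n\hbar+n'(\alpha-\hbar)=s\e_1+r\e_2 .
\end{equation}
Substitute (\ref{L}) into the left hand side below. The two terms with
denominator $D(\alpha-\hbar,\hbar)$ cancel, and (\ref{shifts}) gives
\begin{equation}\label{LLK}
\begin{gathered}
L_n(\alpha,\hbar)+e^{n\hbar}L_{n'}(\alpha-\hbar,\hbar)=e^{s\e_1}K_r+R_s,\\
R_s=\frac1{D(\alpha,\hbar)}-\frac{e^{s\hbar}}{D(\alpha-2\hbar,\hbar)}
-e^{s\e_1}\chi_s .
\end{gathered}
\end{equation}
We used $\chi_r=\chi_s$. The remainder $R_s$ is a finite sum of exponentials,
since the other three terms are, and it does not depend on $r$. Geometrically,
two successive blowups have produced a $(-2)$-curve. A related use of repeated
blowups is made in \cite{Shch,BGG}.

The coefficient of $e^{\bs\cdot\hat\bp}$ in $\hT_k(\alpha)\hT_l(\alpha-\hbar)$
vanishes unless $|\bs|=k+l$. In that case it equals
\begin{multline*}
\sum_{\bn+\bn'=\bs,\ |\bn|=k}\q^{(\bn^2+\bn'^2)/2}\,
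\ell_\bn(\ba|\alpha,\hbar)\,\ell_{\bn'}(\ba+\hbar\bn|\alpha-\hbar,\hbar)\\
\times Z(\ba+\alpha\bn|\alpha,\hbar-\alpha)\,
Z(\ba+\hbar\bn+(\alpha-\hbar)\bn'|\alpha-\hbar,2\hbar-\alpha).
\end{multline*}
With $\br=\bn-\bn'$, eqs.~(\ref{shifts}) and (\ref{LLK}) bring this to the form
\begin{equation}\label{coef}
\q^{\bs^2/4}\,f\Big[\sum_{i\ne j}e^{a_{ij}}R_{s_{ij}}\Big]\
\cZ_{k-l}(\ba+\e_1\bs),
\end{equation}
where, for the given parities of the components of $\bs$,
\begin{multline}\label{ALE}
\cZ_c(\bb)=\sum_{\substack{\br\equiv\bs\ ({\rm mod}\ 2)\\ |\br|=c}}
\q^{\br^2/4}\,f\Big[\sum_{i\ne j}e^{b_{ij}}K_{r_{ij}}\Big]\\
\times Z(\bb+\e_1\br|2\e_1,\e_2-\e_1)\,Z(\bb+\e_2\br|\e_1-\e_2,2\e_2).
\end{multline}
The prefactor in (\ref{coef}) does not change under $k\leftrightarrow l$. Thus
(\ref{exch}) is equivalent to
\begin{equation}\label{refl}
\cZ_c(\bb)=\cZ_{-c}(\bb)
\end{equation}
for all $c$ and all parities.

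\subsection{Reflection symmetry}

Both (\ref{Z}) and (\ref{ALE}) are generating functions for equivariant elliptic
genera
\[
{\rm Ell}(M)=\sum_{x\in M^{\mathbb T}}f[T_xM]
\]
of Nakajima varieties $M$, on which a torus $\mathbb T$ acts with finitely many
fixed points. We first state the three known results that will be used.

\medskip\noindent
{\bf (A) Quiver varieties} \cite{Nak94,CB}. Consider the data
\[
B_1,B_2:V\to V,\qquad I:\C^N\to V,\qquad J:V\to\C^N,\qquad [B_1,B_2]+IJ=0 .
\]
In the ungraded case we put ${\bf v}=\dim V$, ${\bf w}=N$, $C=0$. In the
$\Z_2$-graded case $V$ and $\C^N$ have dimensions ${\bf v}=(v_0,v_1)$ and
${\bf w}=(w_0,w_1)$, the maps $B_1,B_2$ are odd, $I,J$ are even, and
$C=\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$.

For a generic stability parameter $\zeta$, the quotient $M_\zeta({\bf v},{\bf w})$
of the stable data by the (graded) automorphisms of $V$ is smooth. It has the
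holomorphic symplectic form $\omega={\rm tr}(dB_1\wedge dB_2+dI\wedge dJ)$, and
it is projective over the affine quotient $M_0$. The torus
$\mathbb T=(\C^*)^2\times(\C^*)^N$, with equivariant parameters $\e_1,\e_2,\bb$,
acts by
\[
(t_1,t_2,g):\ (B_1,B_2,I,J)\mapsto(t_1B_1,\,t_2B_2,\,Ig^{-1},\,t_1t_2\,gJ).
\]
The data are {\em regular} if no proper (graded) $B$-invariant subspace contains
${\rm Im}\,I$ and no nonzero one lies in ${\rm Ker}\,J$. Regular data are stable
for every $\zeta$. Suppose that
\begin{equation}\label{CB}
\beta\cdot({\bf w}-C{\bf v})+\beta\cdot C\beta\ge2
\quad\mbox{for all integer vectors}\quad 0\le\beta\le{\bf v},\ \beta\ne0 .
\end{equation}
Then the variety of all data is irreducible and its general point is regular.
This is \cite[Theorems 1.2 and 5.6]{CB}, applied to the quiver in which the
framing is replaced by an extra vertex of dimension one.

\medskip\noindent
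{\bf (B) Fixed points.} In the ungraded case, with the standard stability
condition, the fixed points have the characters (\ref{TY}). So the coefficient
of $\q^v$ in $Z$ is ${\rm Ell}(M_\zeta(v,N))$ \cite{NY}.

For the graded case, let $w_0$ and $w_1$ be the numbers of even and odd $s_i$.
Consider the moduli space of torsion free sheaves on the orbifold
compactification of $X$, framed at infinity by the representation ${\bf w}$ of
$\Z_2$. Fix the first Chern class to be $c/2$ times the exceptional curve $S$,
and the instanton number to be $d$. This space is equivariantly isomorphic to
$M_\zeta({\bf v},{\bf w})$ for a suitable generic $\zeta$, with
\begin{equation}\label{vw}
v_0=d-w_1/4,\qquad {\bf w}-C{\bf v}=(N+c,\,-c);
\end{equation}
see \cite{Nak07} and \cite[Appendix A]{Ohk}. (The opposite convention for the
tautological bundle replaces $c$ by $-c$, which does not affect the argument.)
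The fixed points are the sheaves $\bigoplus_i{\cal I}_i\otimes{\cal O}(r_iS/2)$.
Here $\br\equiv\bs$ mod $2$, $|\br|=c$, and the monomial ideals ${\cal I}_i$ at
the two fixed points of $X$ are given by $N$-tuples of diagrams $\bY,\bY'$ with
$\br^2/4+|\bY|+|\bY'|=d$. The tangent character is \cite{BMT,BPSS},
\cite[Appendix B]{Ohk}
\[
\sum_{i\ne j}e^{b_{ij}}K_{r_{ij}}
+{\sf T}_\bY(\bb+\e_1\br|2\e_1,\e_2-\e_1)
+{\sf T}_{\bY'}(\bb+\e_2\br|\e_1-\e_2,2\e_2).
\]
In other words, it is $\sum_{i,j}e^{b_{ij}}\chi_{r_{ij}}$ minus the two local
terms $E^*E/D$. So the coefficient of $\q^d$ in $\cZ_c$ is
${\rm Ell}(M_\zeta({\bf v},{\bf w}))$.

\medskip\noindent
{\bf (C) Change of variables} \cite{BL,Wae}. Let $\pi:\widetilde M\to M$ be an
equivariant birational morphism of smooth projective varieties. Let the relative
canonical divisor $\sum_i\kappa_i\Delta_i$ have simple normal crossings, and let
$y_j$ be the equivariant Chern roots of $\widetilde M$. Then $\pi_*$ takes the
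class
\begin{equation}\label{class}
\prod_jy_jf(y_j)\ \prod_i
\frac{\theta(\Delta_i-(\kappa_i+1)m)\,\theta(m)}
{\theta(\Delta_i-m)\,\theta((\kappa_i+1)m)}
\end{equation}
to the elliptic class of $M$, which is the first product written for $M$. By
localization, $f[T_xM]$ at an isolated fixed point $x$ is the sum of the
contributions of (\ref{class}) from the fixed components lying over $x$.

The last statement is local on $M$. It therefore holds also for a projective
birational morphism of smooth quasi-projective $\mathbb T$-varieties: one takes
equivariant projective completions and resolves them along the boundary. If
$M^{\mathbb T}$ is finite, we may sum over $x$. It follows that ${\rm Ell}(M)$ is
determined by the $\mathbb T$-variety $\widetilde M$ together with the divisor
$\sum_i\kappa_i\Delta_i$.

\medskip
From (A) and (C) we deduce that, {\em under the condition (\ref{CB}), the
elliptic genus of each variety $M$ in (B) is an even function of $\bb$.}
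Choose a (graded) basis of $V$ and consider the transposition
\[
\iota:\ (B_1,B_2,I,J)\mapsto(B_1^t,\,B_2^t,\,-J^t,\,I^t).
\]
It preserves the equation $[B_1,B_2]+IJ=0$ and the form $\omega$, and it
interchanges the two conditions in the definition of regularity. So it induces
an automorphism of $M_0$ and an automorphism of the regular part of $M$, which
is dense by (A). It intertwines the action of $(t_1,t_2,g)$ with that of
$(t_1,t_2,g^{-1})$, because the two results differ only by the scalar
automorphism $t_1t_2$ of $V$.

Let $\widetilde M$ be an equivariant resolution of the closure of the graph of
$\iota$ in $M\times M$, such that the exceptional divisors of the projections
$\pi_1,\pi_2$ have simple normal crossings. Both projections are birational.
They are projective, because $M\to M_0$ is projective and $\iota$ acts on $M_0$.
We have $\pi_1^*\omega=\pi_2^*\omega$, since this holds on a dense open set. The
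top power of $\omega$ has no zeroes on $M$, so the divisor of its pullback is the
relative canonical divisor of both $\pi_1$ and $\pi_2$. The map $\pi_1$ is
equivariant for the original action on $M$, and $\pi_2$ for the action with $g$
inverted. By (C) these two actions have the same elliptic genus, which is the
evenness claimed.

In the ungraded case (\ref{CB}) reads $\beta N\ge2$, which is true. Hence
\begin{equation}\label{Zeven}
Z(-\ba|\e,\e')=Z(\ba|\e,\e').
\end{equation}
In the graded case, by (\ref{vw}), the left hand side of (\ref{CB}) is
\[
\beta_0(N+c)-\beta_1c+2(\beta_0-\beta_1)^2 .
\]
Let $-N\le c\le0$, so that all three terms are nonnegative. If
$\beta_0\ne\beta_1$, the last term is at least $2$. If $\beta_0=\beta_1\ge1$, the
sum is $\beta_0N\ge2$. Therefore
\begin{equation}\label{ALEeven}
\cZ_c(-\bb)=\cZ_c(\bb),\qquad -N\le c\le0 .
\end{equation}

Now replace $\br$ by $-\br$ in the sum (\ref{ALE}) for $\cZ_{-c}(\bb)$,
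interchange $i$ and $j$ in the factor $f[\ ]$, and apply (\ref{Zeven}) to both
Nekrasov functions. The result is $\cZ_{-c}(\bb)=\cZ_c(-\bb)$. Together with
(\ref{ALEeven}), this gives (\ref{refl}) for $-N\le c\le N$. Finally, the shift
$\br\to\br+(2,\dots,2)$ leaves all differences unchanged and adds $c+N$ to
$\br^2/4$. So $\q^{-c^2/4N}\cZ_c$ has period $2N$ in $c$, and (\ref{refl}) holds
for all $c$. This completes the proof of the Theorem.

The first case with instantons can also be seen directly. Take $N=2$,
$\bs=(0,1)$, $x=b_{12}$ and $\psi(y)=f(-y)f(y+\hbar)$. The coefficient of
$\q^{5/4}$ in $\cZ_1$ is
\[
\psi(x+\e_1)\psi(x+\e_2)
+\sum_{i=1,2}\psi(-2\e_i)\big(\psi(x-\e_i)+\psi(\e_i-x)\big).
\]
The function $\psi$ is elliptic, has simple poles with opposite residues at $0$
and $-\hbar$, and obeys $\psi(y)=\psi(-\hbar-y)$. So the poles of this expression
at $x=\pm\e_i$ cancel, and those at $x=\pm(\hbar+\e_i)$ have opposite residues.
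Its odd part is an elliptic function without poles, and hence vanishes.

\subsection{Ruijsenaars, Calogero-Moser and Toda cases}

Each order of (\ref{exch}) is an identity between finite sums, so we may pass to
limits. At $\sigma\to i\infty$ we get the Theorem for
$f(w)=\sin\pi(w-m)/\sin\pi w$. Scaling $\ba,\alpha,\hbar,m$ to zero at the same
rate, we get it for $f(w)=1-m/w$. These are the five- and four-dimensional
theories, whose Seiberg-Witten systems are the elliptic Ruijsenaars and
Calogero-Moser models.

The term of $\hT_k$ labelled by $\bn$ and $\bY$ contains
\[
\sum_{i<j}n_{ij}^2+2N|\bY|=2N\big(\bn^2/2+|\bY|\big)-k^2
\]
factors $f$. In the four-dimensional case let $m\to\infty$ with
$\q^{1/2}(-m)^N=\Lambda^N$ fixed. Then $(-m)^{k^2}\hT_k$ tends to (\ref{gen}) with
$f(w)=1/w$ and $\q=\Lambda^{2N}$. Constant factors do not affect (\ref{exch}), so
the Theorem also holds for the pure gauge theory, which corresponds to the
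periodic Toda chain.

\subsection{Koroteev-Shakirov model}

Put $\alpha=m$. No denominator in (\ref{gen}) vanishes identically on this
hyperplane. A nonempty diagram has a corner box, which by (\ref{hook})
contributes the factor $f(\alpha)=0$. Hence $Z=1$.

Consider a pair of indices with $n=n_{ij}>0$, and let $x=a_{ij}$. By
(\ref{Lsum}) the products over $\mu$ telescope:
\[
f[e^{-x}L_{-n}]=\prod_{\nu=0}^{n-1}
\frac{\theta(x+(n-\nu)m+\nu\hbar)}{\theta(x+\nu\hbar)},\qquad
f[e^{x}L_{n}]=\prod_{\nu=1}^{n-1}
\frac{\theta(x+\nu\hbar)}{\theta(x+(n-\nu)m+\nu\hbar)} .
\]
Their product is $\theta(x+nm)/\theta(x)$, and so
\begin{equation}
\hT_k(m)=\sum_{|\bn|=k}\q^{\bn^2/2}\prod_{i<j}
\frac{\theta(a_{ij}+m\,n_{ij})}{\theta(a_{ij})}\ e^{\bn\cdot\hat\bp}.
\end{equation}
These are the operators of \cite{KS} in additive notation, up to constants, a
common left factor which drops out of $\hat H_k$, and conjugation by the
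exponential of a linear function of $\ba$. Their commutativity, established in
\cite{Kor}, is thus the case of (\ref{comm}) in which the instanton factor is
trivial.

\subsection{Classical tau-functions}

At $\hbar=0$ the weights (\ref{hook}) become nonzero multiples of $\alpha$, so
the coefficients of (\ref{gen}) are regular there. Replacing $\hat\bp$ by
commuting variables, we obtain
\begin{equation}\label{tau}
\cT_k=\sum_{|\bn|=k}\q^{\bn^2/2}\,\ell_\bn(\ba|\alpha,0)\,
Z(\ba+\alpha\bn|\alpha,-\alpha)\,e^{\bn\cdot\bp},\qquad
h_k=\frac{\cT_k}{\cT_0}.
\end{equation}
The symbol of a product of two operators is
$AB+\hbar\,\partial_\bp A\cdot\partial_\ba B+O(\hbar^2)$. Put
$\{A,B\}=\partial_\bp A\cdot\partial_\ba B-\partial_\ba A\cdot\partial_\bp B$.
The first order of (\ref{exch}) in $\hbar$ is
$\cT_l\,\partial_\alpha\cT_k-\cT_k\,\partial_\alpha\cT_l=\{\cT_l,\cT_k\}$, since
the $O(\hbar)$ corrections to the symbols of the $\hT_k$ enter both sides in the
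same way. This and the first order of (\ref{comm}) give
\begin{equation}\label{flow}
\{h_k,h_l\}=0,\qquad \partial_\alpha h_k=\{\log\cT_0,\,h_k\}.
\end{equation}
So the ratios Poisson commute at finite $\alpha$, and their dependence on
$\alpha$ is a hamiltonian flow.

To identify the $\cT_k$, note that at $\hbar=0$ eq.~(\ref{Lsum}) gives
$L_{n+1}-2L_n+L_{n-1}=e^{n\alpha}$. The one-loop factor $\varphi$ of the gauge
theory satisfies $\varphi(x+\alpha)\varphi(x-\alpha)=\varphi(x)^2f(x)f(-x)$.
Comparing second differences in $n$ and the values at $n=0,1$, we find
\[
f[e^xL_n+e^{-x}L_{-n}]=\frac{\varphi(x+n\alpha)}{\varphi(x)}
\left(\frac{f(-x)\varphi(x)}{\varphi(x+\alpha)}\right)^{n}.
\]
With
$Z_{\rm full}(\ba)=\q^{\ba^2/2\alpha^2}\prod_{i<j}\varphi(a_{ij})\,
Z(\ba|\alpha,-\alpha)$, it follows that
\[
\cT_k=\frac1{Z_{\rm full}(\ba)}\sum_{|\bn|=k}
e^{\bn\cdot\boldsymbol\eta}\,Z_{\rm full}(\ba+\alpha\bn).
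\]
Here $\boldsymbol\eta-\bp$ is locally the gradient of a function of $\ba$, so the
change of variables is canonical. Thus the $h_k$ are ratios of the dual partition
functions of \cite{NO} with different $U(1)$ charges.

\subsection{Theta-functions}

It remains to let $\alpha\to0$. Write
$G=\log Z(\ba|\alpha,-\alpha)=\sum_{d\ge1}G_d\,\q^d$. Each $G_d$ is meromorphic
and even in $\alpha$. We need the familiar asymptotics
\begin{equation}\label{asym}
G=\frac{F(\ba)}{\alpha^2}+\widetilde G(\ba,\alpha)+(\mbox{terms independent of }\ba),
\end{equation}
with $\widetilde G$ regular at $\alpha=0$ in each order in $\q$. It can be derived
from (\ref{flow}) itself, as we now show. Terms independent of $\ba$ affect
neither $h_k$ nor (\ref{flow}), and will be dropped.

For any series $F(\ba)=O(\q)$, put $\widetilde G=G-F/\alpha^2$ and make the
canonical change ${\bf P}=\bp+\partial_\ba F/\alpha$. Then
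$\cT_k=e^{F/\alpha^2}\widetilde\cT_k$, where
\begin{equation}\label{tilde}
\widetilde\cT_k=\sum_{|\bn|=k}\q^{\bn^2/2}\ell_\bn\,
\exp\Big(\bn\cdot{\bf P}+\widetilde G(\ba+\alpha\bn,\alpha)+
\frac{F(\ba+\alpha\bn)-F(\ba)-\alpha\,\bn\cdot\partial_\ba F}{\alpha^2}\Big).
\end{equation}
The derivative in $\alpha$ at fixed ${\bf P}$ differs from that at fixed $\bp$ by
$-\{F/\alpha^2,\,\cdot\,\}$. The flow equation therefore becomes
$\partial_\alpha h_k=\{\log\widetilde\cT_0,h_k\}$.

Assume (\ref{asym}) in all orders below $d$, and take $F=\sum_{j<d}F_j\q^j$.
Consider the coefficient of $\q^{d+1/2}e^{P_i}$ in the flow equation for $h_1$.
All terms are regular at $\alpha=0$, except possibly those containing
$\widetilde G_d=G_d$. After division by $\prod_{j\ne i}f(a_{ji})$, these terms
show that
\[
\frac{d}{d\alpha}\Big(G_d(\ba+\alpha{\bf e}_i,\alpha)-G_d(\ba,\alpha)\Big)
+\frac{\partial G_d}{\partial a_i}(\ba,\alpha)
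\]
is regular, where ${\bf e}_i$ is the $i$-th basis vector. Let
$\gamma(\ba)\alpha^{-r}$ be the most singular term of $G_d$ that depends on
$\ba$. The coefficient of $\alpha^{-r}$ in the last expression is
$(2-r)\,\partial\gamma/\partial a_i$. For $r>2$ it would have to vanish for all
$i$, which is a contradiction. Hence $r\le2$, and evenness in $\alpha$ gives
(\ref{asym}) in order $d$.

With the full series $F$ we may now set $\alpha=0$ in (\ref{tilde}). By
(\ref{Lsum}),
\[
\ell_\bn(\ba|0,0)=\prod_{i\ne j}f(a_{ij})^{n_{ij}(n_{ij}-1)/2}.
\]
Introduce the angles by one more gradient shift,
\[
2\pi iz_i=P_i+\frac12\sum_{j\ne i}\log\frac{f(a_{ji})}{f(a_{ij})} .
\]
Up to a common factor, the $\widetilde\cT_k$ become the functions (\ref{theta})
with
\begin{equation}\label{period}
2\pi i\ \bn\cdot T\bn=2\pi i\,\tau\,\bn^2
+\sum_{i<j}n_{ij}^2\,\log\frac{\theta(a_{ij}+m)\,\theta(a_{ij}-m)}{\theta(a_{ij})^2}
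+\sum_{i,j}n_in_j\frac{\partial^2F}{\partial a_i\partial a_j}.
\end{equation}
The three terms are the classical, one-loop and instanton parts of the matrix of
effective couplings. Since $F$ depends only on differences,
$\sum_jT_{ij}=\tau$. The first equation in (\ref{flow}) now gives (\ref{old}) for
this $T$, for every $N$ and to all orders in $\q$.

That (\ref{period}) is the expansion of the period matrix of the Seiberg-Witten
curve is a separate result, which we quote: see \cite{NO,NY} for four dimensions,
and \cite{HIV} for a derivation in five and six dimensions. With this
identification, the degenerations of section 3.3 reproduce the cases treated in
\cite{Mar}, and the elliptic function $f$ gives the double-elliptic commutativity
conjectured in \cite{BMMM,MM}.

\section{Discussion}

We have shown that the commutativity of theta-function ratios survives two
simultaneous deformations, by the Planck constant $\hbar$ and by the parameter
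$\alpha$, at every level from the Toda chain to the double-elliptic system. It
is a consequence of one symmetry, the reflection of the first Chern class in the
elliptic genus of instantons on the $A_1$ space. The two proposals \cite{BMMM}
and \cite{KS} for a double-elliptic system belong to the same family, at
$\alpha=0$ and $\alpha=m$.

The parameter $\alpha$ plays the role of a time. By (\ref{right}), conjugation
by $\hT_0(\alpha-\hbar)$ takes $\hat H_k(\alpha-\hbar)$ to $\hat H_k(\alpha)$, and
(\ref{flow}) is the continuous limit of this step. Eq.~(\ref{right}) also shows
that the quantum hamiltonians are finite in the Nekrasov-Shatashvili limit
$\alpha\to0$, although $Z$ is singular there. Indeed,
$\hat H_k(0)=\hT_k(-\hbar)\hT_0(-\hbar)^{-1}$, and none of the weights
(\ref{hook}) vanishes at $(\e,\e')=(-\hbar,2\hbar)$.

All our statements concern formal series in $\q$, as do those of \cite{KS,Kor}
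on commutativity. We have not addressed convergence, self-duality or the
eigenfunctions. Concerning the last of these, $\hT_k(\alpha)$ applied to
$Z(\ba|\alpha-\hbar,\hbar)$ is the fixed point sum for instantons on the blowup of
$\C^2$. This suggests looking for the eigenvalue equations among the blowup
relations for partition functions with a surface defect.

\end{document}
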